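\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\vlo}{v_{\mathrm{lo}}}
\newcommand{\vhi}{v_{\mathrm{hi}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp range of dispersive decay]{The sharp range of dispersive decay for the\\ mass-critical nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

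\begin{abstract}
We show that solutions of the mass-critical nonlinear Schr\"odinger equation on $\R^d$ obey the $L^{r'}\to L^r$ dispersive estimate, $2\le r\le\infty$, if and only if $d(\frac12-\frac1r)\leq 1$. Beyond this threshold, the solution with generic data in $L^1\cap L^2$ does not belong to $L^r$ at a given time.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the decay, pointwise in time, of solutions to
\begin{equation}\label{NLS}
\begin{cases}
i\partial_t u+ \Delta u = \pm |u|^{\frac4d}u,\\
u(0) = u_0 \in L^2(\R^d).
\end{cases}
\end{equation}
Both the defocusing ($+$) and the focusing ($-$) signs are allowed. The equation is called mass-critical because its scaling symmetry
\begin{equation}\label{scaling}
u(t,x)\mapsto \lambda^{\frac d2}u(\lambda^2t,\lambda x)
\end{equation}
acts isometrically on $L^2_x$. Put $m_*=\infty$ in the defocusing case, and let $m_*$ be the $L^2$ norm of the ground state in the focusing case. The global theory that we rely on is due to Dodson \cite{D1,D2,D3,D4}.

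\begin{theorem}[Dodson]\label{T:Dodson}
Let $d\geq1$ and $\|u_0\|_{L^2}<m_*$. Then \eqref{NLS} has a unique global solution in $C_tL^2_x\cap L_{t,x}^{2(d+2)/d}$. It scatters in $L^2$ and satisfies
\[
\|u\|_{L_{t,x}^{2(d+2)/d}(\R\times\R^d)}\leq C\bigl(\|u_0\|_{L^2}\bigr).
\]
\end{theorem}

Free waves satisfy the dispersive estimate
\begin{equation}\label{disp}
\|e^{it\Delta}f\|_{L^r}\lesssim |t|^{-\sigma(r)}\|f\|_{L^{r'}},\qquad \sigma(r):=d\bigl(\tfrac12-\tfrac1r\bigr),\quad 2\leq r\leq\infty.
\end{equation}
We ask for which $d$ and $r$ the solutions of Theorem~\ref{T:Dodson} satisfy its nonlinear counterpart
\begin{equation}\label{decay}
\sup_{t\neq0}\,|t|^{\sigma(r)}\|u(t)\|_{L^r}\leq C\bigl(\|u_0\|_{L^2}\bigr)\|u_0\|_{L^{r'}}.
\end{equation}
Fan, Killip, Visan, and Zhao \cite{FKVZ} proved \eqref{decay} for $d\leq3$ and $\sigma(r)<1$; this includes all $r$ when $d=1$. The following three theorems settle every remaining case.

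\begin{theorem}\label{T:2d}
Let $d=2$ and $2\leq r\leq\infty$. Then \eqref{decay} holds for all $u_0\in L^2\cap L^{r'}$ with $\|u_0\|_{L^2}<m_*$.
\end{theorem}

\begin{theorem}\label{T:high}
Let $d\geq3$ and $2\leq r\leq\frac{2d}{d-2}$. Then \eqref{decay} holds for all $u_0\in L^2\cap L^{r'}$ with $\|u_0\|_{L^2}<m_*$.
\end{theorem}

\begin{theorem}\label{T:fail}
Let $d\geq3$ and let $\mathcal T\subset\R\setminus\{0\}$ be countable. For all $u_0$ in a dense $G_\delta$ subset of $\{u_0\in L^1\cap L^2:\|u_0\|_{L^2}<m_*\}$, the solution to \eqref{NLS} satisfies
\[
u(t)\notin L^r(\R^d)\qtq{for all} t\in\mathcal T \qtq{and} \tfrac{2d}{d-2}<r\leq\infty.
\]
\end{theorem}

As $L^1\cap L^2\subset L^{r'}$, it follows that \emph{\eqref{decay} holds if and only if $\sigma(r)\leq1$}. The failure occurs for both signs and for arbitrarily small data.

In Section~\ref{S:2} we use the pseudoconformal symmetry to turn \eqref{decay} into a nonlinear Hausdorff--Young inequality, and we treat $\sigma(r)<1$ in all dimensions $d\geq2$. When $\sigma(r)=1$, a direct estimate gives $O(1)$ for each dyadic time scale in the Duhamel integral, and the problem is to sum the scales. For $d=2$ this is done in Section~\ref{S:3}, using the fact that the nonlinearity is a polynomial. For $d\geq3$ it is done in Section~\ref{S:4}, by an almost orthogonality estimate that combines local smoothing with an induction on frequency concentration. Section~\ref{S:5} contains the counterexample. When $d\geq3$, applying the nonlinearity to a superposition of $N^{\eps}$ wave packets can produce a wave that focuses at scale $1/N$, with only an $N^{-O(\eps)}$ loss.

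\subsection*{Prior work}
Pointwise decay was first proved for regular and localized data; see, for instance, \cite{LS} and the references in \cite{FSZ,FKVZ}. The scale-invariant formulation \eqref{decay} comes from \cite{FKVZ}, where the rate $|t|^{-1}$ is identified as the barrier for the methods used. Qian and Song \cite{QS} extended those methods to $d\geq3$ and
\[
\max\bigl\{2,\tfrac{2d(d-1)}{d^2-2d+4}\bigr\}<r<\tfrac{2d}{d-2}.
\]
To our knowledge, this is the best earlier result. The new assertions here are therefore the endpoint $\sigma(r)=1$ in every dimension $d\geq2$, the exponents near $2$ for $d\geq5$, and the counterexample. For the energy-critical equation, see Kowalski \cite{Kow}, who meets a similar barrier and reaches it under an additional Besov hypothesis.

Several of our tools are borrowed. The use of restriction estimates beyond the Stein--Tomas range to detect frequency concentration is familiar from refined Strichartz inequalities \cite{BV}, and summing dyadic time scales by real interpolation is an idea of Keel and Tao \cite{KT}. Behind Theorem~\ref{T:fail} lies the principle that only analytic functions operate on the Wiener algebra \cite{HKKR}, whose relevance to power nonlinearities was noted in \cite{BR}. Lemma~\ref{L:ridge} is a quantitative relative of the approximation theorem for non-polynomial ridge functions \cite{LLPS}. The expansion of a phase in digits in Lemma~\ref{L:focus} is modeled on the approximate Fourier transform of Coppersmith \cite{Cop}, and it is combined there with the classical Talbot effect.

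\section{Notation and useful lemmas}\label{S:2}

From now on $d\geq2$, and
\[
\alpha=\tfrac4d,\qquad p=1+\alpha,\qquad F(z)=|z|^\alpha z,\qquad r_*=\tfrac{2d}{d-2},
\]
with $r_*=\infty$ if $d=2$. Thus $\sigma(r_*)=1$. We abbreviate $\|\cdot\|_b=\|\cdot\|_{L^b(\R^d)}$ and $s\wedge t=\min\{s,t\}$. The letter $c$ in an exponent denotes a positive constant that may change from line to line. We write $\phi(D)$ for the Fourier multiplier with symbol $\phi$. For $N\in2^\Z$, $P_N$ and $P_{\leq N}$ are the usual Littlewood--Paley projections, the latter having symbol equal to $1$ on $|\xi|\le N$ and supported in $|\xi|\leq2N$.

\begin{definition}
An \emph{incoming solution} is a function $u\in C_tL^2_x\cap L^{2(d+2)/d}_{t,x}$ on $(-\infty,0]\times\R^d$ such that, for some $u_-\in L^2$,
\begin{equation}\label{duhamel}
u(t)=e^{it\Delta}u_-\mp i\int_{-\infty}^te^{i(t-s)\Delta}F(u(s))\,ds.
\end{equation}
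Its \emph{size} is $\|u_-\|_2+\|u\|_{L^{2(d+2)/d}_{t,x}}$.
\end{definition}

Implicit constants may depend on $d$, on the exponents, and on an upper bound for the size. By the Strichartz inequality \cite{KT}, an incoming solution obeys $\|u\|_{L^{2/\sigma(b)}_tL^b_x}\lesssim1$ for $2\leq b<r_*$.

\begin{lemma}\label{L:pc}
Let $u$ be as in Theorem~\ref{T:Dodson} and let $t_0>0$. There is an incoming solution $\tilde u$ of size at most $C(\|u_0\|_2)$ such that
\[
\widehat{\tilde u_-}(\xi)=c_de^{i|\xi|^2/t_0}u_0(2\xi)\qtq{and}\|\tilde u(0)\|_r=t_0^{\sigma(r)}\|u(t_0)\|_r\quad\text{for }2\leq r\leq\infty,
\]
where $|c_d|=2^{d/2}$.
\end{lemma}

\begin{proof}
By the pseudoconformal symmetry (see \cite{KV,TaoPC}), the function
\[
U(t,x)=|t|^{-\frac d2}e^{i|x|^2/4t}u(-\tfrac1t,\tfrac xt),\qquad t<0,
\]
solves the same equation, and has the same mass and $L_{t,x}^{2(d+2)/d}$ norm as $u|_{t>0}$. The large-time asymptotics of free waves show that $U$ scatters as $t\to-\infty$ to the state with Fourier transform $c_du_0(2\xi)$. Take $\tilde u(t)=U(t-1/t_0)$.
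\end{proof}

In view of time reversal, \eqref{decay} thus follows from the inequality
\begin{equation}\label{HY}
\|u(0)\|_r\lesssim\|\widehat{u_-}\|_{r'}\qquad\text{for incoming solutions.}
\end{equation}
The scaling \eqref{scaling} preserves the size and multiplies both sides of \eqref{HY} by $\lambda^{\sigma(r)}$. When $r>2$ it therefore suffices to prove \eqref{HY} for $\|\widehat{u_-}\|_{r'}=1$.

\begin{lemma}[Exponents below the threshold]\label{L:sub}
If $2\leq r<r_*$, then every incoming solution satisfies $\|u\|_{L^\infty_tL^r_x}\lesssim\|\widehat{u_-}\|_{r'}$.
\end{lemma}

\begin{proof}
Put $V=\pm|u|^\alpha$ and $\cK z(t)=-i\int_{-\infty}^te^{i(t-s)\Delta}(Vz)(s)\,ds$. The Strichartz bounds give
\begin{equation}\label{V}
\|V\|_{L_t^{1/(1-\gamma)}L_x^{d/(2\gamma)}}\lesssim1\qtq{for}1-\tfrac2d<\gamma<1.
\end{equation}
Fix $r<b$ with $1-\frac2d<\sigma(r)<\sigma(b)<1$. For $2\leq k<b$ define $a_k$ by $2/a_k=\sigma(b)-\sigma(k)$. The pair $\frac2k(a_k,b)$ is admissible. Interpolating its Strichartz estimate with $\|e^{it\Delta}f\|_\infty\lesssim\|\hat f\|_1$, we get $\|e^{it\Delta}f\|_{L^{a_k}_tL^b_x}\lesssim\|\hat f\|_{k'}$.

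By \eqref{disp} and the Hardy--Littlewood--Sobolev inequality, the norm of $z\mapsto\cK(1_Iz)$ on $L^{a_k}_tL^b_x$ is bounded by a constant times the norm in \eqref{V} over the time interval $I$, with $\gamma=\sigma(b)$. Divide $(-\infty,0]$ into $O(1)$ intervals on which this is small, and sum the Neumann series on each in turn. We obtain a solution $z$ of $z=e^{it\Delta}f+\cK z$ that is linear in $f\in L^2$ and obeys
\[
\|z\|_{L^{a_k}_tL^b_x}\lesssim\|\hat f\|_{k'}.
\]
It is the only solution in $L^{a_2}_tL^b_x$, so $z=u$ when $f=u_-$. The case $k=2$ and the Strichartz inequality also give $\|z(t)\|_2\lesssim\|f\|_2$.

Now use \eqref{V} with $2\gamma=\sigma(r)+\sigma(b)$. This yields $\|Vz\|_{L^m_tL^{r'}_x}\lesssim\|\hat f\|_{k'}$, where $2/m'=\sigma(r)+\sigma(k)$. Choose $k_\pm$ with $\sigma(k_\pm)=\sigma(r)\pm\delta$ and $\delta>0$ small. We apply \eqref{disp} and H\"older's inequality in $s$, using $k_+$ for $t-s<T$ and $k_-$ for $t-s>T$, to find
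\[
\|z(t)\|_r\lesssim\|\hat f\|_{r'}+T^{\delta/2}\|\hat f\|_{k_+'}+T^{-\delta/2}\|\hat f\|_{k_-'}.
\]
If $|\hat f|\leq1_E$, the choice $T=|E|^{-2/d}$ gives $\|z(t)\|_r\lesssim|E|^{1/r'}$. So $\hat f\mapsto z(t)$ is of restricted type $(r',r)$ for $r$ arbitrarily close to $r_*$, uniformly in $t$. Marcinkiewicz interpolation with the $L^2$ bound finishes the proof.
\end{proof}

We close the section with four linear facts, for use in Section~\ref{S:4}.

\emph{Almost orthogonality.} Call a family $\{\phi_j\}$ \emph{regular} if $\sup_j\|\hat\phi_j\|_1\lesssim1$ and the sets $\{\phi_j\neq0\}$ have bounded overlap. For such a family and $2\leq b\leq\infty$,
\begin{equation}\label{orth}
\|\phi_j(D)G\|_{\ell^b_jL^{b'}}\lesssim\|G\|_{b'}\qtq{and}\Bigl\|\sum_j\phi_j(D)G_j\Bigr\|_b\lesssim\|G_j\|_{\ell^{b'}_jL^b}.
\end{equation}
Both follow by interpolation between $b=2$ and $b=\infty$.

\emph{Kernel bounds.} A \emph{bump of scale $N$ at $\xi$} is a smooth function $\psi$, supported within distance $O(N)$ of $\xi$, with $|\nabla^k\psi|\lesssim_kN^{-k}$. For $|t|\sim\lambda$, the kernel $k_t$ of $e^{it\Delta}\psi(D)$ satisfies, for every $m$,
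\begin{gather}
|k_t(x)|\lesssim_m(N^d\wedge\lambda^{-\frac d2})\Bigl\langle\frac{x-2t\xi}{N\lambda+N^{-1}}\Bigr\rangle^{-m},\label{kernel}\\
\int_{|x-2t\xi|\geq CN\lambda}|k_t(x)|\,dx\lesssim_m(N^2\lambda)^{-m}.\label{tail}
\end{gather}
These follow from \eqref{disp} and integration by parts.

\emph{Local smoothing} \cite{CS,Sj,Ve}. A \emph{tube} of radius $A$ and velocity $\xi$ is a set $T=\{(t,x):|x-x_0-2t\xi|\leq A\}$. If $\dist(\xi,\supp\hat f)\gtrsim N$, then
\begin{equation}\label{smoothing}
\|e^{it\Delta}f\|_{L^2_{t,x}(T)}\lesssim(A/N)^{\frac12}\|f\|_2.
\end{equation}

\emph{Restriction} \cite{TaoBil,TVV}. If $m=\frac{d+2}db'>\frac{2(d+3)}{d+1}$, then
\begin{equation}\label{restriction}
\|e^{it\Delta}g\|_{L^m_{t,x}(\R\times\R^d)}\lesssim\|\hat g\|_b.
\end{equation}
We need this only for $b$ slightly larger than $2$.

\section{Proof of Theorem~\ref{T:2d}}\label{S:3}

By Lemma~\ref{L:sub}, only $r=\infty$ remains. Let $u$ be an incoming solution with $\|\widehat{u_-}\|_1=1$. That lemma gives $\|u\|_{L^\infty_tL^b_x}\lesssim1$ for $2\leq b<\infty$. Together with the $L^6_tL^3_x$ Strichartz bound, this shows
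\begin{equation}\label{F2d}
\|F(u)\|_{L^\infty_tL^1_x}+\|F(u)\|_{L^\infty_tL^{3/2}_x}+\|F(u)\|_{L^2_tL^1_x}\lesssim1.
\end{equation}
It suffices to bound $\int_{-\infty}^0\|e^{-it\Delta}F(u(t))\|_\infty\,dt$. The region $t\leq-1$ contributes $O(1)$, by \eqref{disp}, \eqref{F2d}, and Cauchy--Schwarz.

Let $t=-\lambda$ with $0<\lambda<1$, and set
\[
v=e^{it\Delta}u_-\mp i\int_{-\infty}^{t-10\lambda}e^{i(t-s)\Delta}F(u(s))\,ds.
\]
By \eqref{disp} and \eqref{F2d}, $\|u(t)-v\|_3\lesssim\int_0^{10\lambda}s^{-1/3}\,ds\lesssim\lambda^{2/3}$. Hence
\begin{equation}\label{2d near}
\bigl\|e^{i\lambda\Delta}[F(u(t))-F(v)]\bigr\|_\infty\lesssim\lambda^{-1}\|F(u(t))-F(v)\|_1\lesssim\lambda^{-\frac13}.
\end{equation}

Fourier inversion and the explicit kernel of $e^{i(t-s)\Delta}$ express $v$ as
\[
v(x)=\int e^{i\kappa|x|^2+i\xi\cdot x}\,d\nu(\kappa,\xi),
\]
where the complex measure $\nu$ is supported in $0\leq\kappa\leq(40\lambda)^{-1}$. By \eqref{F2d}, its total variation satisfies
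\[
\|\nu\|\lesssim1+\int_{-\infty}^{t-10\lambda}\frac{\|F(u(s))\|_1}{t-s}\,ds\lesssim\log\tfrac2\lambda.
\]
Multiplying out, $F(v)=v\bar vv$ has a representation of the same form, with $|\kappa|\leq(20\lambda)^{-1}$ and total variation at most $\|\nu\|^3$. For such $\kappa$,
\[
\bigl|e^{i\lambda\Delta}e^{i\kappa|x|^2+i\xi\cdot x}\bigr|=|1+4\kappa\lambda|^{-1}\leq2.
\]
Combining this with \eqref{2d near} gives $\|e^{i\lambda\Delta}F(u(-\lambda))\|_\infty\lesssim\lambda^{-1/3}+\log^3(2/\lambda)$, which is integrable on $(0,1)$. \qed

\section{Proof of Theorem~\ref{T:high}}\label{S:4}

By Lemma~\ref{L:sub}, we may take $r=r_*$, and we do so throughout this section. Put
\[
q=pr'=\tfrac{2(d+4)}{d+2},\qtq{so that}2<q<r\qtq{and}\tfrac1q+\tfrac\alpha q+\tfrac1r=1.
\]
For $\lambda\in2^\Z$ let $I_\lambda=[-2\lambda,-\lambda]$ and
\[
\cA_\lambda(f)=\int_{I_\lambda}e^{-it\Delta}F(e^{it\Delta}f)\,dt.
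\]
The main step is to show that $\|\cA_\lambda(f)\|_r$ belongs to $\ell^\rho_\lambda$ for some $\rho<r$, for a class of $f$ large enough to approximate the nonlinear solution.

Fix exponents $2<q_0<q<q_1<r$, with $q_0$ close to $2$ and $q_1$ close to $r$, and define $\theta$ by $\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}$. Given $\tau>0$, let
\[
\|f\|_X=\inf\Bigl\{\|\hat f_0\|_{q_1'}+\int_{-\infty}^{-\tau}|s|^{-\sigma(q_1)}\|G(s)\|_{q_1'}\,ds\Bigr\},
\]
the infimum being over all representations $f=f_0+\int_{-\infty}^{-\tau}e^{-is\Delta}G(s)\,ds$. We consider $f\in X$ with $\hat f\in L^{q_0'}$, and measure them by
\[
[f]=\|\hat f\|_{q_0'}^{1-\theta}\|f\|_X^\theta.
\]
This quantity is homogeneous of degree one and invariant under $f\mapsto e^{ix\cdot\xi}f$. No triangle inequality for it will be used. All constants below are independent of $\tau$.

\begin{proposition}\label{P:key}
For every $\rho>q$, we have $\sum_{\lambda\leq\tau/4}\|\cA_\lambda(f)\|_r^\rho\lesssim[f]^{p\rho}$.
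\end{proposition}

The proof requires three lemmas, in which we always assume $\lambda\leq\tau/4$. We write $L^b_\lambda(E)$ for the $L^b$ space on $(I_\lambda\times\R^d)\cap E$ with measure $\lambda^{-1}dt\,dx$. Here a cube $Q\subset\R^d$ is identified with $\R\times Q$, and $E$ is omitted when it is all of spacetime. The dyadic cubes of side $A$ are denoted by $\cD(A)$.

\begin{lemma}\label{L:bracket}
There is an exponent $1<a<q$ such that the following hold.
\begin{enumerate}
\item[(a)] $\|e^{it\Delta}f\|_q\lesssim[f]$ for $|t|\leq\tau/2$.
\item[(b)] $\sum_j[\phi_jf]^q\lesssim[f]^q$ and $\sum_j[\phi_j(D)f]^a\lesssim[f]^a$ for every regular family $\{\phi_j\}$.
\item[(c)] $\sum_N[P_Nf]^2\lesssim[f]^2$.
\item[(d)] If $T$ is a tube of radius $A$ whose velocity is at distance $\gtrsim N$ from $\supp\hat f$, then $\|e^{it\Delta}f\|_{L^q_\lambda(T)}\lesssim(\frac A{N\lambda})^c[f]$.
\end{enumerate}
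\end{lemma}

\begin{proof}
Each claim follows by H\"older's inequality from one estimate for each factor of $[f]$.

For (a), the Hausdorff--Young inequality and \eqref{disp} give $\|e^{it\Delta}f\|_{q_0}\lesssim\|\hat f\|_{q_0'}$ and $\|e^{it\Delta}f\|_{q_1}\lesssim\|f\|_X$.

For (b), multiplication by $\phi_j(x)$ acts as a Fourier multiplier on $\hat f$ and on $\hat f_0$. Moreover,
\[
\phi_j(x)e^{-is\Delta}G=e^{-is\Delta}\bigl[e^{i|x|^2/4s}\phi_j(-2sD)e^{-i|x|^2/4s}G\bigr].
\]
So \eqref{orth} bounds $\|\widehat{\phi_jf}\|_{q_0'}$ in $\ell^{q_0}$ and $\|\phi_jf\|_X$ in $\ell^{q_1}$. Similarly, $\|\phi_j(D)f\|_X$ is bounded in $\ell^{q_1}$, while $\|\phi_j\hat f\|_{q_0'}$ is bounded in $\ell^{q_0'}$. We may thus take $\frac1a=\frac{1-\theta}{q_0'}+\frac\theta{q_1}>\frac1q$.

For (c), both factors are square summable. Indeed, $q_0',q_1'<2$, and $\|P_NG\|_{\ell^2_NL^{q_1'}}\lesssim\|G\|_{q_1'}$ by the Littlewood--Paley and Minkowski inequalities.

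For (d), interpolating \eqref{smoothing} with $\|e^{it\Delta}f\|_\infty\lesssim\|\hat f\|_1$ bounds the $L^{q_0}_\lambda(T)$ norm by $(\frac A{N\lambda})^{1/q_0}\|\hat f\|_{q_0'}$. The $L^{q_1}$ norm was bounded in (a).
\end{proof}

The next lemma sums the time scales at a fixed frequency. A wave spread over many cubes of side $L\lambda$ gains from \eqref{W1}, and a wave starting from a much smaller cube gains from \eqref{W2}. A counting argument shows that few cubes escape both alternatives.

\begin{lemma}\label{L:fixed}
Let $\rho>q$ and $L\in2^\Z$, let $\psi$ be a bump of scale $L$ at the origin, and let $h=e^{it\Delta}\psi(D)f$. For $\lambda\geq L^{-2}$, let $W_\lambda\geq0$ satisfy
\begin{gather}
\sum_{Q\in\cD(L\lambda)}\|W_\lambda\|_{L^{q'}_\lambda(Q)}^{r'}\lesssim1,\label{W1}\\
\|W_\lambda\|_{L^{q'}_\lambda(T)}\lesssim\bigl(\tfrac A{L\lambda}\bigr)^c,\label{W2}
\end{gather}
the latter for all tubes $T$ of any radius $A$ with velocity in $\supp\psi$. Then
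\[
\sum_{\lambda\geq L^{-2}}\|hW_\lambda\|_{L^1_\lambda}^\rho\lesssim[f]^\rho.
\]
\end{lemma}

\begin{proof}
We may assume $[f]=1$ and $\rho<r$. Increasing $a$ toward $q$ if necessary, we may also assume that $\vartheta:=q'/a'$ lies in $[r'/\rho',1)$. For $Q\in\cD(L\lambda)$ set
\[
\omega_Q=\|W_\lambda\|_{L^{q'}_\lambda(Q)}\lesssim1\qtq{and}\beta_Q=\omega_Q^{-\vartheta}\|hW_\lambda\|_{L^1_\lambda(Q)},
\]
with $\beta_Q=0$ if $\omega_Q=0$. By H\"older's inequality and \eqref{W1}, the sum to be estimated is $O(\sum_Q\beta_Q^\rho)$, where $Q$ runs over cubes of all the scales involved. Also,
\begin{equation}\label{beta0}
\beta_Q\lesssim\|h\|_{L^q_\lambda(Q)}\lesssim1.
\end{equation}
It therefore suffices to prove, for small $\eps>0$, that
\begin{equation}\label{count}
\#\{Q:\beta_Q>\eps\}\lesssim\eps^{-q}\log\tfrac1\eps.
\end{equation}
Let $K$ be a large fixed power of $1/\eps$. By \eqref{beta0} and Lemma~\ref{L:bracket}(a), each $\lambda$ contributes $O(\eps^{-q})$ cubes. So we may restrict attention to $L^2\lambda\geq K^4$.

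Let $\chi_Q$ be a smooth cutoff equal to $1$ on $C_1Q$ and supported in $2C_1Q$, with $C_1$ a large constant. By the one-third trick, $2C_1Q$ lies in a cube $Q^*$ of comparable size from one of $3^d$ fixed shifted dyadic grids. For a cube $R$, let $\tilde\chi_R$ be a smooth cutoff equal to $1$ on $R$ and supported in $2R$; put $\tilde\chi_\emptyset=0$. We claim that if $R$ is empty or has side at most $L\lambda/K$, then
\begin{equation}\label{beta1}
\beta_Q\lesssim[\chi_Q(1-\tilde\chi_R)f]+K^{-c}.
\end{equation}

To see this, split $f=(1-\chi_Q)f+\chi_Q(1-\tilde\chi_R)f+\chi_Q\tilde\chi_Rf$. The first piece contributes $O(K^{-1})$, by \eqref{tail} and $\|f\|_q\lesssim1$. The second gives the first term in \eqref{beta1}, as in \eqref{beta0}.

For the third piece, write $\psi=\sum_j\psi_j$, where the $\psi_j$ form a regular family of $O(K^d)$ bumps of scale $L/K$ at points $\xi_j\in\supp\psi$, with $O(1)$ of these points in any ball of radius $L/K$. Let $f_j=\psi_j(D)(\chi_Q\tilde\chi_Rf)$. Let $T_j$ be the tube of radius $CL\lambda/K$ and velocity $\xi_j$ that starts from the center of $R$ at time $0$. By \eqref{tail}, the $L^q_\lambda$ norm of $e^{it\Delta}f_j$ outside $T_j$ is $O(K^{-d-1})$. The tubes $T_j$ have bounded overlap for $t\in I_\lambda$. Hence, by Lemma~\ref{L:bracket}(a),(b) and \eqref{W2},
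\begin{align*}
\sum_j\|W_\lambda e^{it\Delta}f_j\|_{L^1_\lambda(Q)}
&\lesssim K^{-1}\omega_Q+\Bigl(\sum_j\|W_\lambda\|_{L^{q'}_\lambda(T_j\cap Q)}^{a'}\Bigr)^{1/a'}\\
&\lesssim K^{-1}\omega_Q+\omega_Q^\vartheta K^{-c(1-\vartheta)}.
\end{align*}
This proves \eqref{beta1}. We choose the power defining $K$ so that $K^{-c}\leq\eps^2$ there.

Sort the cubes with $\beta_Q>\eps$ into $O(\log K)$ classes with the following properties. Within a class, the cubes $Q^*$ are distinct and belong to one grid, and those smaller than a given $Q^*$ have side at most $K^{-1}$ times that of $Q$. The cubes $Q^*$ of a class form a finite forest under inclusion.

If $Q^*$ has at most one child, let $R$ be that child, or $R=\emptyset$ if there is none. The resulting sets $Q^*\setminus R$ are pairwise disjoint, so the functions $\chi_Q(1-\tilde\chi_R)$ form a regular family. By \eqref{beta1} and Lemma~\ref{L:bracket}(b), there are $O(\eps^{-q})$ such nodes. They include the leaves, and the leaves outnumber the nodes with two or more children. This proves \eqref{count}.
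\end{proof}

We use this to compare the output of $\cA_\lambda$ in a frequency cube with the output generated by the part of $f$ near that cube.

\begin{lemma}\label{L:offdiag}
Let $S$ be a cube of side $N\in2^\Z$ with $10\sqrt d\,N\leq\dist(S,0)\lesssim N$. Let $\phi$ and $\tilde\phi$ be real bumps of scale $N$, supported in $2S$ and $4S$ respectively, with $\tilde\phi=1$ on $3S$. Then for $\rho>q$,
\[
\bigl\|\phi(D)\bigl\{\cA_\lambda(f)-\cA_\lambda(\tilde\phi(D)f)\bigr\}\bigr\|_{\ell^\rho_\lambda L^r}\lesssim[f]^\alpha\sum_{M\in2^\Z}\bigl(\tfrac MN\wedge\tfrac NM\bigr)^c[P_Mf].
\]
\end{lemma}

\begin{proof}
Normalize $[f]=1$. For each $\lambda$, we pair with a function $g_\lambda$ with $\|g_\lambda\|_{r'}=1$. Let $w_\lambda=e^{it\Delta}\phi_0(D)g_\lambda$, where $\phi_0$ is either $\phi$ or one of the symbols $N\xi_k|\xi|^{-2}\phi$.

We need two bounds on $w_\lambda$. Let $A\gtrsim N\lambda+N^{-1}$ and $Q,Q'\in\cD(A)$. Interpolating \eqref{kernel} with the $L^2$ bound shows that $1_Qe^{it\Delta}\phi_0(D)1_{Q'}$ maps $L^{r'}$ to $L^r$ with norm $O((N^2\wedge\lambda^{-1})\langle\dist(Q,Q')/A\rangle^{-d-1})$ for $t\in I_\lambda$. Young's inequality then gives
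\begin{equation}\label{w1}
\Bigl(\sum_{Q\in\cD(A)}\|\lambda w_\lambda\|_{L^r_\lambda(Q)}^{r'}\Bigr)^{1/r'}\lesssim1\wedge N^2\lambda.
\end{equation}
Next, let $T$ be a tube of any radius $A$ with velocity at distance $\gtrsim L$ from $2S$. Interpolating \eqref{smoothing} with the $L^1\to L^\infty$ estimate gives
\begin{equation}\label{w2}
\|\lambda w_\lambda\|_{L^r_\lambda(T)}\lesssim\bigl(\tfrac A{L\lambda}\bigr)^{1/r}.
\end{equation}

Write $v=e^{it\Delta}f=\vlo+\tilde v+\vhi$, where $\vlo=P_{\leq N}v$, $\tilde v=\tilde\phi(D)v$, and $\vhi=\sum_{M>N}(1-\tilde\phi(D))P_Mv$. With $\Theta=|v|+|\vlo|+|\tilde v|$, we have $\|\Theta\|_{L^q_\lambda}\lesssim1$ and
\begin{align*}
|F(v)-F(\tilde v)-F(\vlo)|&\lesssim\Theta^\alpha|\vhi|+\Theta^\alpha(|\vlo|\wedge|\tilde v|)\\
&\lesssim\Theta^\alpha|\vhi|+\Theta^{\frac\alpha2}|\vlo|^{\frac\alpha2}|\tilde v|.
\end{align*}
(For the last step, either $|\vhi|\geq|\vlo|+|\tilde v|$, or else $\Theta\sim|\vlo|+|\tilde v|$ and we use $\alpha\leq2$.) In the pairing with $F(\vlo)$ we integrate by parts once and use $|\nabla F(\vlo)|\lesssim\Theta^\alpha|\nabla\vlo|$. The whole pairing is then bounded by a sum of terms
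\[
J_\lambda=\|hW_\lambda\|_{L^1_\lambda},\qquad W_\lambda=V|\lambda w_\lambda|,
\]
of three kinds:
\begin{enumerate}
\item[(i)] $h=\tilde\phi(D)P_Mv$ with $M\sim N$, and $V=\Theta^{\alpha/2}|\vlo|^{\alpha/2}$;
\item[(ii)] $h=N^{-1}\partial_kP_Mv$ with $M\leq N$, and $V=\Theta^\alpha$;
\item[(iii)] $h=(1-\tilde\phi(D))P_Mv$ with $M>N$, and $V=\Theta^\alpha$.
\end{enumerate}
In each case $\|V\|_{L_\lambda^{q/\alpha}}\lesssim1$ and $[h(0)]\lesssim(1\wedge\frac MN)[P_Mf]$.

For $\lambda\geq N^{-2}$ we apply Lemma~\ref{L:fixed}. In case (i) we take $L=N$ and $\psi=\tilde\phi$. In case (ii) we take $L=N$ and $\psi(D)=P_{\leq2N}$. In case (iii) we take $L=M$, and $\psi$ is $1-\tilde\phi$ times a cutoff to $|\xi|\sim M$. Hypothesis \eqref{W1} follows from \eqref{w1}. Hypothesis \eqref{W2} follows from Lemma~\ref{L:bracket}(d), applied to $\vlo$, in case (i), and from \eqref{w2} in the other two cases. For $\lambda<N^{-2}$, \eqref{w1} gives $J_\lambda\lesssim N^2\lambda[h(0)]$. Altogether,
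\begin{equation}\label{J1}
\|J_\lambda\|_{\ell^{\rho_0}_\lambda}\lesssim(1\wedge\tfrac MN)[P_Mf]\qtq{for every}\rho_0>q.
\end{equation}

It remains to gain a power of $N/M$ in case (iii). Take a dyadic $A\sim N\lambda+N^{-1}$ and consider the numbers $\|h\|_{L^q_\lambda(Q)}$, $Q\in\cD(A)$. Their $\ell^q$ norm is $O([P_Mf])$. Their supremum is $O((\frac A{M\lambda})^c[P_Mf])$, by Lemma~\ref{L:bracket}(d) with velocity $0$. As $r>q$, their $\ell^r$ norm obeys the latter bound with a smaller $c\le1$. By \eqref{w1},
\[
J_\lambda\lesssim(1\wedge N^2\lambda)\bigl(\tfrac NM\bigr)^c\bigl(1+\tfrac1{N^2\lambda}\bigr)^c[P_Mf]\lesssim\bigl(\tfrac NM\bigr)^c[P_Mf].
\]
Interpolating this with \eqref{J1} for some $\rho_0\in(q,\rho)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:key}]
Restrict $\lambda$ to a finite set, and let $B$ be the least constant such that $\|\cA_\lambda(f)\|_{\ell^\rho_\lambda L^r}\leq B[f]^p$ for all $f$. It is finite, by \eqref{disp} and Lemma~\ref{L:bracket}(a). We must bound it independently of the finite set.

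Let $[f]=1$ and let $n$ be a large integer. In each coordinate direction, choose $n-1$ hyperplanes that cut $\R^d$ into slabs carrying equal shares of $\int|\hat f|^{q_0'}$. Let $\Xi$ be the set of $(n-1)^d$ vertices of this grid. An axis-parallel cube that misses $\Xi$ lies in one of the slabs.

Take a Whitney decomposition of $\R^d\setminus\Xi$ into dyadic cubes $S$ of side $N_S$, with $10\sqrt d\,N_S\leq\dist(S,\Xi)\lesssim N_S$. Choose $\phi_S$ and $\tilde\phi_S$ as in Lemma~\ref{L:offdiag}, with $\sum_S\phi_S=1$ off $\Xi$. Both families are regular, with constants depending only on $d$. Put $f_S=\tilde\phi_S(D)f$. Since $4S$ misses $\Xi$, we have $[f_S]\lesssim n^{-c}$. Since $a<q$, Lemma~\ref{L:bracket}(b) then gives $\sum_S[f_S]^q\lesssim n^{-c}$.

The Fourier transform of $\cA_\lambda(f)$ lies in $L^r$, so as distributions,
\[
\cA_\lambda(f)=\sum_S\phi_S(D)\cA_\lambda(f_S)+\sum_SE_{\lambda,S},\qquad E_{\lambda,S}=\phi_S(D)\{\cA_\lambda(f)-\cA_\lambda(f_S)\}.
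\]
By \eqref{orth}, Minkowski's inequality, and $pr'=q$, the $\ell^\rho_\lambda L^r$ norm of the first sum is at most
\[
CB\Bigl(\sum_S[f_S]^q\Bigr)^{1/r'}\leq CBn^{-c}.
\]
In the second sum, group the cubes according to a nearest point of $\Xi$. Since $\cA_\lambda(e^{ix\cdot\xi}f)=e^{ix\cdot\xi}\cA_\lambda(f)$, we may take this point to be the origin when estimating a given group. The group contains $O(1)$ cubes of each size, and $E_{\lambda,S}$ has frequencies $|\xi|\sim N_S$. By the Littlewood--Paley and Minkowski inequalities, its contribution is
\[
\lesssim\Bigl(\sum_S\|E_{\lambda,S}\|_{\ell^\rho_\lambda L^r}^2\Bigr)^{1/2}\lesssim\Bigl(\sum_M[P_Mf]^2\Bigr)^{1/2}\lesssim1,
\]
where we used Lemma~\ref{L:offdiag}, Schur's test, and Lemma~\ref{L:bracket}(c). Thus $B\leq CBn^{-c}+Cn^d$. Fixing $n$ large gives $B\lesssim1$.
\end{proof}

We now prove \eqref{HY}. Let $u$ be an incoming solution with $\|\widehat{u_-}\|_{r'}=1$. Then $\|\widehat{u_-}\|_{b'}\lesssim1$ for $2\leq b\leq r$, so $\|u\|_{L^\infty_tL^b_x}\lesssim1$ for $2\leq b<r$, by Lemma~\ref{L:sub}. Combining this with the Strichartz bounds, we get
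\begin{gather}
\|u\|_{L^k_{t,x}}\lesssim1\qtq{for}\tfrac{2(d+2)}d\leq k<r,\label{uk}\\
\|F(u)\|_{L^\infty_tL^{b'}_x}+\|F(u)\|_{L^{2/(2-\sigma(b))}_tL^{b'}_x}\lesssim1\qtq{for}|\sigma(b)-1|\leq\delta_0,\label{Fb}
\end{gather}
for some $\delta_0>0$ depending on $d$. We take $q_1$ within the range of \eqref{Fb}. Write
\[
u(0)=u_-\mp i\sum_\lambda U_\lambda,\qquad U_\lambda=\int_{I_\lambda}e^{-it\Delta}F(u(t))\,dt.
\]
By \eqref{disp} and \eqref{Fb},
\begin{equation}\label{Utrivial}
\|U_\lambda\|_b\lesssim\lambda^{1-\sigma(b)}\quad\text{for }|\sigma(b)-1|\leq\delta_0,\qtq{and}\|U_\lambda\|_r\lesssim\lambda^{-\frac12}.
\end{equation}

For $0<\tau<1$ let $f=u_-\mp i\int_{-\infty}^{-\tau}e^{-is\Delta}F(u(s))\,ds$. We claim that $[f]\lesssim1$. Indeed, $\|f\|_X\lesssim1$ follows from \eqref{Fb} with $b=q_1$, using the first norm for $|s|\leq1$ and the second for $|s|\geq1$. The dual of \eqref{restriction} gives
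\[
\|\hat f\|_{q_0'}\lesssim1+\|u\|_{L^{pm'}_{t,x}}^p,\qquad m=\tfrac{d+2}dq_0'.
\]
For $q_0$ close to $2$, the exponent $pm'$ is slightly larger than $\frac{2(d+2)}d$, so \eqref{uk} applies. This proves the claim.

For $-\tau\leq t\leq0$, the difference $u(t)-e^{it\Delta}f$ is $O(1)$ in $L^2$ and $O(\tau^{1-\sigma(q_1)})$ in $L^{q_1}$, by \eqref{Fb}. It is therefore $O(\tau^c)$ in $L^q$, and so
\[
\|U_\lambda-\cA_\lambda(f)\|_r\lesssim\tau^c\qtq{for}\lambda\leq\tau/4.
\]
Fix $\rho\in(q,r)$. Given a small $\eps>0$, take $\tau$ to be a large fixed power of $\eps$. Using Proposition~\ref{P:key} for $\lambda\leq\tau/4$ and \eqref{Utrivial} for large $\lambda$, we find
\[
\#\{\lambda:\|U_\lambda\|_r>\eps\}\lesssim\eps^{-\rho}+\log\tfrac1\eps.
\]
Hence $\|U_\lambda\|_r$ is bounded in $\ell^{\rho_1}$ for some $\rho_1<r$.

Finally, define $b_\pm$ by $\sigma(b_\pm)=1\pm\delta$. By H\"older's inequality and \eqref{Utrivial},
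\[
\lambda^{\pm\delta}\|U_\lambda\|_{b_\pm}\lesssim\|U_\lambda\|_r^{1-\delta/\delta_0},
\]
and this is bounded in $\ell^r$ if $\delta>0$ is small. Since $(L^{b_-},L^{b_+})_{1/2,r}=L^r$, the $J$-method of real interpolation \cite{BL} yields
\[
\Bigl\|\sum_\lambda U_\lambda\Bigr\|_r\lesssim\|\lambda^{-\delta}U_\lambda\|_{\ell^r_\lambda L^{b_-}}+\|\lambda^{\delta}U_\lambda\|_{\ell^r_\lambda L^{b_+}}\lesssim1.
\]
As $\|u_-\|_r\lesssim1$, this proves \eqref{HY} and Theorem~\ref{T:high}. \qed

\section{Proof of Theorem~\ref{T:fail}}\label{S:5}

Let $d\geq3$. For a free wave $v=e^{it\Delta}f$, we write $\|v\|_Z=\|f\|_Z=\|\hat f\|_1+\|\hat f\|_2$. We will test the nonlinearity against a Gaussian wave that focuses at scale $1/N$. Define
\begin{gather*}
\Gamma(t,x)=(1+it)^{-\frac d2}e^{-\frac{|x|^2}{4(1+it)}},\qquad w_N(t,x)=N^{\frac d2}\Gamma(N^2t,Nx),\\
\Lambda_N(G)=N\int_{-\infty}^0\int_{\R^d}G\,\overline{w_N}\,dx\,dt.
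\end{gather*}
Fix $b_-<r_*<b_+$ so close to $r_*$ that $2<pb_\pm'<r_*$. Since $\|w_N(t)\|_b\lesssim(N|t|)^{-\sigma(b)}$, splitting the integral at $|t|=1/N$ gives
\begin{equation}\label{Lambda}
N\iint|G||w_N|\,dx\,dt\lesssim\|G\|_{L^\infty_tL^{b_-'}_x}+\|G\|_{L^\infty_tL^{b_+'}_x}.
\end{equation}
We first show that an $L^r$ bound with $r>r_*$ forces a power saving in $\Lambda_N$.

\begin{lemma}\label{L:saving}
Let $r>r_*$. Suppose that $\|u(0)\|_r\lesssim1$ for the incoming solutions associated with all sufficiently small $u_-\in Z$. Then there is $\gamma>0$ such that
\begin{equation}\label{saving}
|\Lambda_N(F(v))|\lesssim N^{-\gamma}\|v\|_Z^p\qtq{for all free waves $v$ and all}N\geq1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\|v\|_Z=1$ and $u_-=\delta v(0)$, with $\delta$ small. The small data theory gives $\|u-\delta v\|_{L^\infty_tL^2_x}\lesssim\delta^p$. Lemma~\ref{L:sub} gives $\|u\|_{L^\infty_tL^b_x}\lesssim\delta$ for $2\le b<r_*$. By interpolation, $u-\delta v$ is $O(\delta^{1+c})$ in $L^\infty_tL^{pb'_\pm}_x$. So \eqref{Lambda} shows
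\[
|\Lambda_N(F(u))-\delta^p\Lambda_N(F(v))|\lesssim\delta^{p+c}.
\]
On the other hand, by \eqref{duhamel},
\[
|\Lambda_N(F(u))|=N|\langle u(0)-u_-,w_N(0)\rangle|\lesssim N\|w_N(0)\|_{r'}\lesssim N^{1-\sigma(r)}.
\]
Thus $|\Lambda_N(F(v))|\lesssim\delta^c+\delta^{-p}N^{1-\sigma(r)}$. As $\sigma(r)>1$, it remains to take $\delta$ to be a small multiple of a small negative power of $N$.
\end{proof}

The next lemma transfers \eqref{saving} to arbitrary smooth functions of several waves. It is here that we use $0<\alpha<2$; the lemma is false for the cubic nonlinearity.

\begin{lemma}\label{L:ridge}
Assume \eqref{saving}. For every $\Psi\in C_c^\infty(\C^J)$ and all free waves $v_1,\dots,v_J$,
\[
\bigl|\Lambda_N\bigl(F(\Gamma)\Psi(v_1/\Gamma,\dots,v_J/\Gamma)\bigr)\bigr|\lesssim_\Psi N^{-\gamma}\bigl(1+\max_j\|v_j\|_Z\bigr)^p.
\]
\end{lemma}

\begin{proof}
Let $G$ be a Schwartz function on $\C=\R^2$ and let $G_1=(-\Delta)^{\alpha/2}G$. Then $|\nabla^kG_1(z)|\lesssim\langle z\rangle^{-2-\alpha-k}$. Moreover,
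\[
\Delta\partial_zF=(1+\tfrac\alpha2)\alpha^2|z|^{\alpha-2}
\]
is a nonzero multiple of the Riesz kernel of order $\alpha$. Thus $G$ is a multiple of $(\Delta\partial_zF)*G_1$. The decay of $G_1$ allows us to integrate by parts, which gives $G=F*\mu$ with $\mu$ a multiple of $\Delta\partial_zG_1$. Note that $\int\langle\omega\rangle^p|\mu(\omega)|\,d\omega<\infty$.

Write $\zeta\cdot z=\sum\zeta_jz_j$. Fourier inversion gives $\Psi(z)=\int_{\C^J}\Psi_1(\zeta)e^{i\operatorname{Re}\zeta\cdot z}\,d\zeta$ with $\Psi_1$ Schwartz. In complex polar coordinates, this reads
\[
\Psi(z)=\int_{|\zeta|=1}G_\zeta(\zeta\cdot z)\,d\zeta,\qquad G_\zeta(\omega)=\frac1{2\pi}\int_\C\Psi_1(\kappa\zeta)|\kappa|^{2J-2}e^{i\operatorname{Re}\kappa\omega}\,d\kappa.
\]
The functions $G_\zeta$ are bounded in Schwartz space. Write $G_\zeta=F*\mu_\zeta$ as above. Since $F$ is multiplicative,
\[
F(\Gamma)\Psi(v_1/\Gamma,\dots,v_J/\Gamma)=\int_{|\zeta|=1}\int_\C F\Bigl(\sum_j\zeta_jv_j-\omega\Gamma\Bigr)\mu_\zeta(\omega)\,d\omega\,d\zeta.
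\]
Now apply \eqref{saving} under the integral sign, which \eqref{Lambda} permits.
\end{proof}

The exponent $p$ in Lemma~\ref{L:ridge} does not depend on $J$. We exploit this by building the phase of $w_N$ out of many waves, each of modest norm.

\begin{lemma}\label{L:focus}
For each integer $m\geq2$ there exist $J$ and $\Psi\in C_c^\infty(\C^J)$ with the following property. For arbitrarily small $\eta>0$ there are free waves $v_1,\dots,v_J$ with $\|v_j\|_Z\lesssim_m\eta^{-2}$ such that, for $N=\eta^{-m-1}$,
\[
\bigl|\Lambda_N\bigl(F(\Gamma)\Psi(v_1/\Gamma,\dots,v_J/\Gamma)\bigr)\bigr|\gtrsim_m\eta^{2d+4}.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $m$. Let $L$ be a large integer and put
\[
H=L^m,\qquad\eta=H^{-5},\qquad R=N\eta=L^n\ \text{ with }n=5m^2,\qquad\Omega=2RH.
\]
Introduce coordinates $(s,y)$ by $t=-\eta N^{-1}(1-s)$ and $x=\eta y$. We refer to the region $|s|+|y|\lesssim\eta$ as \emph{the box}. There $F(\Gamma)=1+O(\eta)$ and
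\begin{equation}\label{wN}
\overline{w_N}=C_d\,\eta^{-\frac d2}e^{i\Phi}(1+O(\eta)),\qquad\Phi=\frac{R|y|^2}{4(1-s)},\qquad|C_d|=1.
\end{equation}
By a \emph{ratio} we mean a function $v/\Gamma$, where $v$ is a free wave with $\|v\|_Z\lesssim\eta^{-2}$. We will construct a fixed function of $O(1)$ ratios that equals $\chi e^{-i\Phi}(1+O(L^{-1}))$, with $\chi\geq0$ supported in the box.

\smallskip
\noindent\textbf{Step 1: Basic ratios.}
For $k\in\R^d$ and $\xi=k/\eta$, a Galilean boost of $\Gamma$ gives the ratio
\[
z_k=e^{-i|k|^2/R}\exp\Bigl(i\,\frac{\xi\cdot x-|\xi|^2t}{1+it}\Bigr),\qquad\|z_k\Gamma\|_Z\lesssim1.
\]
In the box we have $|t|\sim\eta^2/R$. So there, for $|k|\lesssim RH^3$,
\begin{equation}\label{zk}
z_k=E_k+O\bigl(\eta^2\langle k/R\rangle^2\bigr),\qquad E_k(s,y):=e^{i(k\cdot y-|k|^2s/R)}.
\end{equation}
The first derivatives of $\Gamma$ and their boosts give the ratios
\begin{align*}
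a_\nu&=\frac{x_\nu}{\eta^2(1+it)}=\frac{y_\nu}{\eta(1+it)},\qquad1\leq\nu\leq d,\\
a_0&=\eta^{-2}\Bigl(\frac{x_1-2Nt}{1+it}-2\eta\Bigr)z_{Re_1}=\frac{y_1-2s-2it}{\eta(1+it)}\,z_{Re_1}.
\end{align*}
On all of spacetime, $|z_{Re_1}z_{-Re_1}|=\exp(-2N^2t^2/(1+t^2))$. Hence the conditions
\begin{equation}\label{inbox}
|z_{\pm Re_1}-1|\leq\tfrac12\qtq{and}|a_0|,\dots,|a_d|\leq1
\end{equation}
force first $|t|\lesssim1/N$, and then $|s|+|y|\lesssim\eta$.

\smallskip
\noindent\textbf{Step 2: Factoring the phase.}
In the box, Taylor expansion writes $\Phi$, up to an error $O(R\eta^{m+1})=O(\eta)$, as a sum of monomials $\frac R4Y_1\cdots Y_l$. Here $2\leq l\leq m$, $Y_1=Y_2=y_\nu$ for some $\nu$, and $Y_i=s$ for $i\geq3$.

Let $\{Y\}\in(-\frac12,\frac12]$ denote the signed fractional part. For $|Y|<\frac12$,
\[
Y=\sum_{j\geq1}L^{-j}D_j(Y),\qquad D_j(Y)=L\{L^{j-1}Y\}-\{L^jY\}\in\Z\cap[-L,L].
\]
Insert this in each monomial. The terms with $j_1+\dots+j_l>n+m$ total $O(L^{-1})$. In the other terms, $\prod_iD_{j_i}(Y_i)$ is an integer, so its coefficient may be reduced modulo $2\pi$. After that, we express the digits through fractional parts. We conclude that, modulo $2\pi$ and up to $O(L^{-1})$, $\Phi$ is a sum of terms
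\begin{equation}\label{terms}
b\,\theta_1\cdots\theta_l,\qquad\theta_i=\{L^{j_i}Y_i\},\quad|b|\lesssim H,\quad j_i\geq0,\quad L^{j_1+\dots+j_l}\leq RH,
\end{equation}
with $b$ real. The list of terms is indexed by a finite set independent of $L$.

For each term choose $\nu'\neq\nu$, define $\varrho>0$ by $\varrho^2+L^{2j_1}+L^{2j_2}=\Omega^2$, and put $\theta_0=\{\varrho y_{\nu'}\}$. We use the polarization identity
\[
2^l\,l!\,\theta_1\cdots\theta_l=\sum_{\eps_1,\dots,\eps_l=\pm1}\eps_1\cdots\eps_l\,(\theta_0+\eps_1\theta_1+\dots+\eps_l\theta_l)^l.
\]
The expression in parentheses is congruent modulo $1$ to $\zeta\cdot y+\tau s$, where
\[
\zeta=\varrho e_{\nu'}+(\eps_1L^{j_1}+\eps_2L^{j_2})e_\nu\qtq{and}\tau=\sum_{i\geq3}\eps_iL^{j_i}.
\]
The choice of $\varrho$ and \eqref{terms} ensure that
\begin{equation}\label{sphere}
|\zeta|^2=\Omega^2+O(RH)\qtq{and}|\tau|\lesssim RH.
\end{equation}
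Fix smooth real $1$-periodic functions $\varphi_l$ with $\varphi_l(\theta)=\theta^l$ for $|\theta|\leq\frac14$. Consider points of the box at which
\begin{equation}\label{bohr1}
|\theta_0|,\dots,|\theta_l|\leq\tfrac1{4(m+1)}\quad\text{for every term in \eqref{terms}.}
\end{equation}
At such points we have shown that
\begin{equation}\label{product}
e^{-i\Phi}=\prod_{\iota}h_\iota(\zeta_\iota\cdot y+\tau_\iota s)+O(L^{-1}).
\end{equation}
The number of factors is independent of $L$, each $(\zeta_\iota,\tau_\iota)$ obeys \eqref{sphere}, and each $h_\iota$ has the form $e^{ib\varphi_l}$ with $b$ real and $|b|\lesssim H$. In particular, the Fourier coefficients satisfy
\begin{equation}\label{coeff}
\sum_{j\in\Z}\langle j\rangle^2|\hat h_\iota(j)|\lesssim\|h_\iota\|_{C^3}\lesssim H^3.
\end{equation}

\smallskip
\noindent\textbf{Step 3: Realizing each factor.}
Fix $\iota$, which we drop from the notation. Let $k=-R\tau\zeta/(2|\zeta|^2)$, so that $|k|\lesssim R$. Define the ratio
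\[
B=\sum_{|j|\leq H^2}\hat h(j)\,z_{k+2\pi j\zeta}.
\]
The choice of $k$ gives
\[
E_{k+2\pi j\zeta}\,\overline{E_k}=e^{2\pi ij(\zeta\cdot y+\tau s)}e^{-4\pi^2ij^2|\zeta|^2s/R}.
\]
Consider points of the box at which
\begin{equation}\label{bohr2}
\bigl|e^{-4\pi^2i\Omega^2s/R}-1\bigr|\lesssim H^{-4}.
\end{equation}
This condition is the same for all $\iota$. By \eqref{sphere} and $|s|\lesssim H^{-5}$, it implies $e^{-4\pi^2ij^2|\zeta|^2s/R}=1+O(j^2H^{-4})$. The error in \eqref{zk} is $O(H^{-4})$ for all the frequencies in $B$. So \eqref{coeff} yields
\begin{equation}\label{talbot}
B_\iota\,\overline{z_{k_\iota}}=h_\iota(\zeta_\iota\cdot y+\tau_\iota s)+O(H^{-1}).
\end{equation}

\smallskip
\noindent\textbf{Step 4: The cutoff.}
Let $\cF$ be the list of the vectors
\[
\pm Re_1,\quad\pm\pi L^je_\nu,\quad\pm\pi\varrho e_{\nu'},\quad\pm(\pi RL^j)^{\frac12}e_1,\quad\pm\sqrt2\,\pi\Omega e_1,
\]
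where $0\leq j\leq n+m$, $1\leq\nu\leq d$, and $(\varrho,\nu')$ ranges over the choices in Step~2. All have length $O(RH)$, so for them the error in \eqref{zk} is $O(H^{-8})$. Put $\delta_k=H^{-4}$ for the last pair, and let $\delta_k$ be a small constant depending on $m$ for the others.

Fix a smooth $\beta:\C\to[0,1]$ that equals $1$ for $|z|\leq\frac12$ and vanishes for $|z|\geq1$. Define
\[
\chi=\prod_{\nu=0}^d\beta(a_\nu)\prod_{k\in\cF}\beta\Bigl(\frac{z_k-1}{\delta_k}\Bigr),\qquad
G=\chi\prod_\iota B_\iota\,\overline{z_{k_\iota}}\,\beta\Bigl(\frac{B_\iota}4\Bigr)\beta\Bigl(\frac{z_{k_\iota}}4\Bigr).
\]
Then $G$ is a function $\Psi\in C_c^\infty(\C^J)$ of the ratios $a_\nu$, $(z_k-1)/\delta_k$, $B_\iota$, and $z_{k_\iota}$. Neither $J$ nor $\Psi$ depends on $L$.

By \eqref{inbox}, $\chi$ is supported in the box. On its support, $|E_k-1|\leq2\delta_k$ for $k\in\cF$. Since $E_k\overline{E_{-k}}=e^{2ik\cdot y}$ and $E_kE_{-k}=e^{-2i|k|^2s/R}$, both \eqref{bohr1} and \eqref{bohr2} hold there. By \eqref{product} and \eqref{talbot},
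\[
G=\chi e^{-i\Phi}\bigl(1+O(L^{-1})\bigr).
\]

Conversely, for a small constant $c_0$, we have $\chi=1$ on the set
\[
\mathcal B=\bigl\{|(s,y)|\leq c_0\eta:\ |E_k-1|\leq\tfrac14\delta_k\text{ for all }k\in\cF\bigr\}.
\]
By the pigeonhole principle, the ball of radius $c_0\eta/2$ has a subset of measure $\gtrsim\eta^{d+1}\prod_k\delta_k$ on which each $E_k$ takes values in a single arc of length $\delta_k/4$. The $E_k$ are characters of $\R^{1+d}$, so subtracting one point of this subset from it produces a subset of $\mathcal B$. Thus $|\mathcal B|\gtrsim\eta^{d+1}H^{-8}\geq\eta^{d+3}$.

Finally, $N\,dt\,dx=\eta^{d+1}\,ds\,dy$. Using \eqref{wN}, we obtain for large $L$ that
\[
|\Lambda_N(F(\Gamma)G)|\gtrsim\eta^{1+\frac d2}\iint\chi\,ds\,dy\gtrsim\eta^{2d+4}.\qedhere
\]
\end{proof}

If \eqref{saving} held, Lemmas~\ref{L:ridge} and~\ref{L:focus} would give $\eta^{2d+4}\lesssim_m\eta^{(m+1)\gamma-2p}$ for arbitrarily small $\eta$. This is false once $m$ is large. By Lemmas~\ref{L:saving} and~\ref{L:pc} and time reversal, we conclude that
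\begin{equation}\label{unbounded}
\sup\bigl\{\|u(t_0)\|_r:\ \|u_0\|_{L^1\cap L^2}<\delta\bigr\}=\infty
\end{equation}
for all $r>r_*$, all $t_0\neq0$, and all small $\delta>0$.

To pass to generic data we use the stability theorem for \eqref{NLS}; see \cite[Section~3.3]{KV}. It implies the following. Suppose that $\tilde u_k$ is bounded in $L^\infty_tL^2_x\cap L^{2(d+2)/d}_{t,x}$ and solves the equation up to errors tending to zero in $L^{2(d+2)/(d+4)}_{t,x}$. If $u_k$ are solutions with $u_k(0)-\tilde u_k(0)\to0$ in $L^2$, then $u_k-\tilde u_k\to0$ in $L^\infty_tL^2_x$.

Let $\mathcal O=\{f\in L^1\cap L^2:\|f\|_2<m_*\}$, and let $u^f$ be the solution with data $f$. Fix $t_0\neq0$, $r_*<r<\infty$, and an integer $n$. By stability and Fatou's lemma, the set
\[
\mathcal E=\{f\in\mathcal O:\|u^f(t_0)\|_r\leq n\}
\]
is closed in $\mathcal O$. Suppose that it contains the ball of a small radius $\delta$ about some $g$. Let $\|f\|_{L^1\cap L^2}<\delta$ and $|x_k|\to\infty$. As $\mathcal E$ is translation invariant, it contains $f_k=f+g(\cdot-x_k)$.

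The functions $\tilde u_k=u^f+u^g(t,x-x_k)$ are approximate solutions in the sense above, as one sees by approximating $u^f$ and $u^g$ in $L^{2(d+2)/d}_{t,x}$ by compactly supported functions. Consequently $u^{f_k}(t_0)$ converges weakly in $L^2$ to $u^f(t_0)$, and so $\|u^f(t_0)\|_r\leq n$. This contradicts \eqref{unbounded}.

Thus $\mathcal E$ is nowhere dense. Apply the Baire category theorem to these sets, with $t_0\in\mathcal T$, $r>r_*$ rational, and $n$ arbitrary. Because $u(t_0)\in L^2$, membership in $L^r$ for any $r_*<r\leq\infty$ would imply membership for a rational exponent above $r_*$. Theorem~\ref{T:fail} follows. \qed

\end{document}
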